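\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\noi}{\noindent}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{definitionA}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Heights of equations of smooth projective curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\setcounter{section}{-1}
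\begin{abstract}
By a theorem of Castelnuovo, the ideal of a smooth non-planar curve of degree $d$ is generated in degrees at most $d-1$. We prove an arithmetic version of this theorem. Over a number field $K$, the equations of degree $d-1$ have a basis whose logarithmic heights exceed that of the Chow form by at most $[K:\mathbb{Q}]^{-1}\log|\Delta_K|+O(d\log d)$. Examples show that the coefficient $1$ of the Chow height is optimal, and that for space curves the degree is optimal as well.
\end{abstract}

\maketitle

\section*{Introduction}
Let $X\subseteq\P^r$ $(r\geq 3)$ be a smooth nondegenerate curve of degree $d$, and write $I_k$ for the space of forms of degree $k$ vanishing on $X$. The ideal $\bigoplus_k I_k$ is generated in degrees at most $d-1$. For $r=3$ this goes back to Castelnuovo \cite{Ca}, and Gruson, Lazarsfeld and Peskine \cite{GLP} obtained the bound $d-r+2$ for all $r$. Results of this kind measure the algebraic complexity of $X$, see \cite{BM}, \cite{La}, \cite{Kw}.

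Over a number field the complexity of an equation also depends on the size of its coefficients, and the degree of $X$ has an arithmetic companion:
\begin{definitionA}
The \emph{height} $h(F)$ of a nonzero polynomial is the absolute logarithmic Weil height of its vector of coefficients. The height $h(X)$ of the curve is the height of its Chow form.
\end{definitionA}
\noi The arithmetic form of Castelnuovo's problem is to find equations of small degree and of small height at the same time. We know of two approaches to it. The first is Siegel's lemma \cite{BV}, which bounds the sum of the heights of a basis of $I_k$ by the height of this subspace. The latter grows like $k^2h(X)$ by the arithmetic Hilbert--Samuel formula \cite{GS2}, so for $k$ near $d$ one expects to lose a factor of order $d^2$. The second uses the cones over the plane projections of $X$. They are specializations of the Chow form, so they have degree $d$ and can be taken of height $h(X)+O(d\log d)$, cf. \cite{KPS}, \cite{ES}. They cut out $X$ as a scheme \cite{Mu}, and by the saturation bound of Ein, H\`a and Lazarsfeld \cite{EHL} they generate the ideal from degree $(r+1)d$ on. However, they need not span $I_d$ (examples of Bayer and Pinkham are reported in \cite{Kw}), and they contribute nothing to $I_{d-1}$. We show that Castelnuovo's degree and the height of the Chow form can be reached simultaneously:

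\begin{theoremA}
There is an absolute constant $c$ with the following property. Let $X\subseteq\P^r$ $(r\geq 3)$ be a smooth, geometrically connected, nondegenerate curve of degree $d$ over a number field $K$ of discriminant $\Delta_K$. Then $I_{d-1}$ has a $K$-basis consisting of forms $F$ with
\[
h(F)\ \leq\ h(X)+\frac{\log|\Delta_K|}{[K:\mathbb{Q}]}+c\,d\log d.
\]
\end{theoremA}
\noi Multiplication by a monomial does not change the height. By \cite{GLP} the same bound therefore holds for a basis of $I_k$, for every $k\geq d-1$.

As in Lazarsfeld's work on surfaces \cite{La}, the proof combines a general projection with a vanishing theorem of Kodaira type. We project to $\P^1$ and pass to the Galois closure $Y$, over which $X$ splits into $d$ sections. This is done in \S 1. Products of ideals of linear spaces have linear resolutions \cite{CH}, and in \S 2 we use a relative form of this idea to write every equation of degree $d-1$ in terms of products of linear forms and twisted differentials on $Y$. In \S 3 we find a basis of small differentials by means of Soul\'e's vanishing theorem on arithmetic surfaces \cite{So}. The heights are estimated in \S 4.

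The examples of \S 5 show that, for each $r$, the coefficient of $h(X)$ cannot be replaced by a smaller number independent of $d$. For $r=3$ they also show that the degree $d-1$ cannot be lowered. For $r\geq 4$ our method does not reach the degree $d-r+2$ of \cite{GLP}, and it does not treat singular curves.

\section{Notation and conventions}

\noi (0.1). We put $D=[K:\mathbb{Q}]$ and write $\mathfrak{d}\subseteq\cO_K$ for the different, so that $N(\mathfrak{d})=|\Delta_K|$. The letter $v$ denotes a finite place of $K$, and $\sigma$ one of the $D$ embeddings $K\to\mathbb{C}$. Absolute values are normalized so that $\prod_v|a|_v\prod_\sigma|\sigma(a)|=1$ for $a\in K^*$. If $|F|_v$ and $|F|_\sigma$ denote the largest absolute value of a coefficient of $F$, then
\[
h(F)=\frac{1}{D}\Big(\sum_v\log|F|_v+\sum_\sigma\log|F|_\sigma\Big).
\]
The constants implied by $O(\cdot)$ are absolute.

\noi (0.2). The curve $X$ is always as in Theorem A. In particular $3\leq r\leq d$. The coordinates on $\P^r$ are $T_0,\dots,T_r$. The Chow form $\Ch(u,w)$ is a polynomial of bidegree $(d,d)$ in the coefficients of two linear forms $u,w$. It vanishes exactly when $u$ and $w$ have a common zero on $X$, and $\Ch(u+\lambda w,w)=\Ch(u,w)$. For fixed $u$ it is proportional to $\prod w(p)$, the product being over the points $p$ of the divisor of $u$ on $X$.
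\begin{definition}
Two linear forms $x_0,x_1$ define a \emph{simple pencil} if they have no common zero on $X$, and every geometric fiber of $\pi=(x_0:x_1):X\to\P^1$ has at least $d-1$ points.
\end{definition}

\noi (0.3). Let $\cY$ be a regular projective arithmetic surface over $\cO_K$ with geometrically connected generic fiber. Hermitian metrics are smooth and invariant under conjugation. We identify a class in $\widehat{CH}{}^2(\cY)$ with its arithmetic degree, and $\deg$ always means the degree on the generic fiber. We need three facts.
\begin{enumerate}
\item[(a)] (Hodge index theorem, \cite{Fa}, \cite{Hr}.) A hermitian line bundle $\bar{\cL}$ with $\deg\cL=0$ satisfies $\bar{\cL}^2\leq 0$.
\item[(b)] (Bogomolov inequality, due to Miyaoka, Moriwaki \cite{Mo} and Soul\'e \cite{So}.) A hermitian bundle $\bar{\cE}$ of rank two which is semistable on the geometric generic fiber satisfies $\hat{c}_1(\bar{\cE})^2\leq 4\hat{c}_2(\bar{\cE})$.
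\item[(c)] (Bott--Chern formula, \cite{GS1}, \cite{So}.) Let $0\to\cN\to\cE\to\cN'\otimes\cI_Z\to 0$ be exact, where $\bar{\cE}$ is hermitian of rank two, $\cN$ and $\cN'$ are invertible, and $Z$ is a zero-dimensional subscheme. Give $\cN$ and $\cN'$ the induced metrics. Let $\beta_\sigma$ be the $(0,1)$-form with values in $\mathcal{H}om(\cN',\cN)$ which represents the extension class with respect to the orthogonal splitting. Then, for an absolute constant $\kappa_0>0$,
\[
\hat{c}_2(\bar{\cE})=\bar{\cN}\cdot\bar{\cN}'+\log\#H^0(\cO_Z)+\kappa_0\sum_\sigma\|\beta_\sigma\|_{L^2}^2.
\]
\end{enumerate}

\section{Existence of simple pencils}
The aim of this section is to choose the projection and to describe its Galois closure.
\begin{proposition}\label{pencil}
There is a simple pencil $x_0,x_1$ whose coefficients are rational integers of absolute value at most $d^4$.
\end{proposition}
\begin{proof}
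If $X$ has genus $g$, its dual variety is a hypersurface of degree $\delta=2g-2+2d\leq d(d-1)$. Let $\Theta$ be its reduced equation. Multiply the discriminant of the binary form $\Theta(sx_1-tx_0)$ by $\Ch(x_1,x_0)$. The result is a nonzero polynomial in the coefficients of $x_0,x_1$, of degree at most $\delta(2\delta-2)+2d\leq 2d^4$. So it is nonzero at some integer point with coordinates in $[-d^4,d^4]$. For this choice $\pi$ is a morphism of degree $d$ with $\delta$ distinct branch points. By Hurwitz's formula the ramification divisor also has degree $\delta$, so the pencil is simple.
\end{proof}

We fix such a pencil and put $z=x_1/x_0$. Complete $x_0,x_1$ to a basis of the linear forms by $r-1$ of the coordinates $T_l$. Call these $x_2,\dots,x_r$, and let $V$ be their span.

The geometric monodromy group of $\pi$ is transitive and generated by transpositions, so it is $S_d$. Hence the Galois closure $\varpi:Y\to\P^1$ of $\pi$ is a smooth, geometrically connected curve over $K$ with group $S_d$. It carries $d$ maps $p_1,\dots,p_d:Y\to X$ over $\P^1$, which are permuted by $S_d$, and $\sum_ip_i(y)=\pi^*(\varpi(y))$ for all $y$. Set
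\[
M=\varpi^*\cO_{\P^1}(1)=p_i^*\cO_X(1),\qquad N=\omega_Y\otimes M,\qquad a_{ij}=p_i^*x_j\in H^0(Y,M),
\]
where $1\leq i\leq d$ and $2\leq j\leq r$. The map $\varpi$ has ramification index two over each of the $\delta$ branch points. Hurwitz's formula and Riemann--Roch give
\begin{equation}\label{rank}
n:=h^0(Y,N)=\delta\, d!/4\leq d^2\,d!.
\end{equation}

\begin{lemma}\label{collision}
Suppose that $p_i(y)=p_{i'}(y)$ with $i\neq i'$. Then $\varpi$ is ramified at $y$, no other two of the points $p_1(y),\dots,p_d(y)$ coincide, and for some $j$ the section $a_{ij}-a_{i'j}$ has a simple zero at $y$.
\end{lemma}
\begin{proof}
The first two assertions hold because the pencil is simple. The stabilizer of $y$ is generated by the transposition $\tau=(i\,i')$, which acts by $-1$ on $T_yY$, and $p_{i'}=p_i\circ\tau$. Both $\varpi$ at $y$ and $\pi$ at $p_i(y)$ have ramification index two, so $p_i$ is \'etale at $y$. As $X$ is smooth, $p_i:Y\to\P^r$ is an immersion at $y$. Let $x$ be one of $x_0,x_1$ which does not vanish at $\varpi(y)$. Since $d\varpi_y=0$, one of the functions $a_{ij}/x$ has nonzero differential at $y$. The differential of $(a_{ij}-a_{i'j})/x$ is twice this one.
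\end{proof}

\begin{lemma}\label{independent}
If $\lambda_1,\dots,\lambda_d\in V$ satisfy $\sum\lambda_i=0$ and $\sum p_i^*\lambda_i=0$, then all $\lambda_i$ are zero.
\end{lemma}
\begin{proof}
Apply the transposition $(i\,i')$ to the second relation and subtract. For $\lambda=\lambda_i-\lambda_{i'}$ we get $p_i^*\lambda=p_{i'}^*\lambda$. Since $S_d$ is doubly transitive, the sections $p_1^*\lambda,\dots,p_d^*\lambda$ are all equal, so $\lambda|_X$ is pulled back from $H^0(\P^1,\cO(1))$. As $X$ is nondegenerate, $\lambda$ lies in $V\cap\langle x_0,x_1\rangle=0$. Thus the $\lambda_i$ are equal, and their sum is zero.
\end{proof}

\section{Equations as traces}
In this section we produce a spanning set of $I_{d-1}$. A form of degree $d-1$ will be identified with the polynomial in $z,x_2,\dots,x_r$ obtained by setting $x_0=1$. Put $\alpha_{ij}=a_{ij}/x_0\in K(Y)$. Write a section $\varphi\in H^0(Y,N)$ as $\varphi=\psi\,x_0\,dz$ with $\psi\in K(Y)$. For $\mathbf{j}=(j_1,\dots,j_d)\in\{2,\dots,r\}^d$ define
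\begin{equation}\label{trace}
F_{\varphi,\mathbf{j}}=\Tr_{K(Y)/K(z)}\Big(\psi\prod_{i=1}^d(x_{j_i}-\alpha_{ij_i})\Big),
\end{equation}
where the trace is applied to the coefficient of each monomial in $x_2,\dots,x_r$.
\begin{theorem}\label{span}
The polynomials $F_{\varphi,\mathbf{j}}$ belong to $I_{d-1}$ and span it.
\end{theorem}
\noi The proof takes place on the projective bundle $P=\P(M\oplus V\otimes\cO_Y)$ of rank one quotients, which has dimension $r$. We use the same letter for a line bundle on $Y$ and for its pullback to $P$. Then
\[
H^0(P,\cO(1))=H^0(Y,M)\oplus V\quad\text{and}\quad\omega_P\simeq N(-r).
\]
The sections $x_0,x_1\in H^0(Y,M)$ and $x_2,\dots,x_r\in V$ define a morphism $P\to\P^r$. For fixed $i$, the $r-1$ sections
\[
\ell_{ij}=x_j-a_{ij}\in H^0(P,\cO(1))
\]
cut out transversally a section $\Gamma_i$ of $P\to Y$, on which this morphism restricts to $p_i$. Let $\cJ=\cI_{\Gamma_1}\cdots\cI_{\Gamma_d}$. The group $S_d$ acts on $P$ through $Y$, and it acts compatibly on $\cO(1)$, $N$ and $\cJ$.

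\begin{proposition}\label{koszul}
Every $S_d$-invariant section of $\cJ\otimes N(d)$ has the form $\sum_{\mathbf{j}}\varphi_{\mathbf{j}}\prod_i\ell_{ij_i}$ with $\varphi_{\mathbf{j}}\in H^0(Y,N)$.
\end{proposition}
\begin{proof}
The ideal $\cI_{\Gamma_i}$ is resolved by the Koszul complex
\[
0\to{\textstyle\bigwedge}^{r-1}V\otimes\cO(-r+1)\to\dots\to{\textstyle\bigwedge}^2V\otimes\cO(-2)\to V\otimes\cO(-1),
\]
whose last term we place in degree zero. Let $C_\bullet$ be the tensor product of these $d$ complexes, twisted by $N(d)$. Its terms are $C_m=U_m\otimes N(-m)$ for certain vector spaces $U_m$, with $U_0=V^{\otimes d}$. The group $S_d$ acts on $C_\bullet$, permuting the factors with the usual sign rule. It suffices to show that the cokernel of
\begin{equation}\label{mult}
H^0(C_0)\longrightarrow H^0(\cJ\otimes N(d))
\end{equation}
has no nonzero invariants.

The map $C_0\to\cJ\otimes N(d)$ is surjective, and $C_\bullet$ resolves $\cJ\otimes N(d)$ outside the finite set where two of the $\Gamma_i$ meet. So the cohomology sheaves of the cone of $C_\bullet\to\cJ\otimes N(d)$ have finite support and lie in negative cohomological degrees. Hence $\mathbb{H}^0(C_\bullet)\to H^0(\cJ\otimes N(d))$ is surjective.

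We have $H^m(C_m)=0$ for $1\leq m\leq r-1$, because $\cO(-m)$ has no cohomology on the fibers $\P^{r-1}$, and also for $m>r=\dim P$. By the hypercohomology spectral sequence, the cokernel of \eqref{mult} is a subquotient of the $S_d$-module
\[
Q=\mathrm{coker}\big(H^r(C_{r+1})\to H^r(C_r)\big).
\]
Since $C_r\simeq U_r\otimes\omega_P$, Serre duality identifies $Q^*$ with the kernel of
\[
U_r^*\longrightarrow U_{r+1}^*\otimes H^0(P,\cO(1)).
\]
To describe this map, take the exterior algebra on $d(r-1)$ generators $\theta_{ij}$. Then $U_m^*$ is the span of the monomials of degree $d+m$ which involve every index $i$, and a monomial $\mu$ is sent to $\sum_{i,j}\pm(\theta_{ij}\wedge\mu)\otimes\ell_{ij}$. By Lemma \ref{independent} the $\ell_{ij}$ are linearly independent. It follows that each monomial occurring in an element of the kernel contains every $\theta_{ij}$. Thus $Q=0$ unless $d+r=d(r-1)$, and since $d\geq r\geq 3$ this equality forces $d=r=3$.

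In that case $U_3=(\bigwedge^2V)^{\otimes 3}$ is a product of three lines placed in odd degree, so $S_3$ acts on it by the sign character. The action on $H^3(P,\omega_P)$ is trivial. So $Q$ has no invariants in this case either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{span}]
In $\varphi\prod_i(x_{j_i}-a_{ij_i})$, the coefficient of a monomial of degree $a$ in $x_2,\dots,x_r$ is a section of $\omega_Y\otimes M^{d+1-a}$. Its trace is a section of $\omega_{\P^1}(d+1-a)$, that is, a polynomial in $z$ of degree at most $d-1-a$. So $F_{\varphi,\mathbf{j}}$ is a form of degree $d-1$. Its value at a general point $p\in X$ is a sum over the points $y\in\varpi^{-1}(\pi(p))$. Each summand vanishes, because $p=p_i(y)$ for some $i$. Hence $F_{\varphi,\mathbf{j}}\in I_{d-1}$.

Conversely let $F\in I_{d-1}$, and pull it back to $P$. Let $\varepsilon$ be the canonical section of $M^{-1}(1)$, and let $\eta=\varpi^*(x_0\,dx_1-x_1\,dx_0)\in H^0(Y,\omega_Y\otimes M^2)$. Then $\varepsilon\eta F$ is an invariant section of $N(d)$, and we claim that it lies in $\cJ\otimes N(d)$. Since $F$ vanishes on every $\Gamma_i$, this only has to be checked at a point of some $\Gamma_i\cap\Gamma_{i'}$, lying over $y\in Y$ say. By Lemma \ref{collision}, no third section passes through this point, $\eta$ vanishes at $y$, and $\cI_{\Gamma_i}+\cI_{\Gamma_{i'}}$ contains a local parameter of $Y$ at $y$. So, locally,
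\[
\eta F\in(\cI_{\Gamma_i}+\cI_{\Gamma_{i'}})(\cI_{\Gamma_i}\cap\cI_{\Gamma_{i'}})\subseteq\cI_{\Gamma_i}\cI_{\Gamma_{i'}}=\cJ.
\]
Now Proposition \ref{koszul} applies. In the chart $x_0=1$ it reads
\[
F=\sum_{\mathbf{j}}\psi_{\mathbf{j}}\prod_i(x_{j_i}-\alpha_{ij_i}),\qquad\text{where }\varphi_{\mathbf{j}}=\psi_{\mathbf{j}}\,x_0\,dz.
\]
Taking traces we obtain $d!\,F=\sum_{\mathbf{j}}F_{\varphi_{\mathbf{j}},\mathbf{j}}$.
\end{proof}

\section{Existence of small differentials}
Our next goal is a basis of $H^0(Y,N)$ whose size does not depend on the height of $X$. Let $\cY_0$ be the normalization of $\P^1_{\cO_K}$ in $K(Y)$, and let $\mathcal{A}$ be the direct image of $\cO_{\cY_0}$ on $\P^1_{\cO_K}$. By duality for the finite map $\varpi$, the trace identifies
\[
\Lambda=\mathrm{Hom}\big(\mathcal{A}(-1),\omega_{\P^1/\cO_K}\big)
\]
with an $\cO_K$-lattice in $H^0(Y,N)$. For $\varphi=\psi\,x_0\,dz$ and an embedding $\sigma$ put
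\[
\|\varphi\|_\sigma^2=\int_{\mathbb{C}}\ \sum_{y\in\varpi^{-1}(z)}|\psi(y)|^2\,\frac{dA(z)}{1+|z|^2},
\]
where $y$ runs through points of $Y_\sigma(\mathbb{C})$ and $dA$ is Lebesgue measure. This is the $L^2$ norm defined by the Fubini--Study metric on $M$.
\begin{theorem}\label{small}
There is an absolute constant $\kappa$ such that $H^0(Y,N)$ is spanned by elements $\varphi\in\Lambda$ with
\[
\frac1D\sum_\sigma\log\|\varphi\|_\sigma\ \leq\ \frac{\log|\Delta_K|}{D}+\log n+\kappa.
\]
\end{theorem}
\noi Write $\cM$ for the pullback of $\cO(1)$ to $\cY_0$, or to any model dominating it. By Serre duality on $\P^1_{\cO_K}$, the dual lattice $\Lambda^\vee=\mathrm{Hom}_{\cO_K}(\Lambda,\cO_K)$ is $H^1(\cY_0,\cM^{-1})$ modulo torsion. For $\xi\in H^1(Y,M^{-1})$ let $\|\xi\|_\sigma$ be the dual norm. Up to an absolute constant factor, it is the $L^2$ norm of the harmonic $(0,1)$-form representing $\xi$.

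The following proposition is a version of Soul\'e's vanishing theorem \cite{So}, whose proof adapts Mumford's derivation of Kodaira vanishing from Bogomolov's inequality. We repeat the argument, since our metric is only semipositive and our model need not be semistable.
\begin{proposition}\label{vanishing}
There is an absolute constant $\kappa>0$ such that every nonzero $\xi\in\mathfrak{d}^{-1}\Lambda^\vee$ satisfies
\[
\sum_\sigma\log\|\xi\|_\sigma\geq-\log|\Delta_K|-\kappa D.
\]
\end{proposition}
\begin{proof}
Let $\cY\to\cY_0$ be a desingularization, give $\cM$ the Fubini--Study metric, and put $m=\deg M=d!$. The bundle $\bar{\cM}$ has semipositive curvature and is generated by sections of norm at most one. So its intersection number with any hermitian line bundle having a nonzero section of norm at most one is nonnegative. In particular $\bar{\cM}^2\geq 0$.

Metrize $\mathfrak{d}$ by letting $1$ have norm $\|\xi\|_\sigma$ at $\sigma$. Its arithmetic degree is
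\[
b=-\log|\Delta_K|-\sum_\sigma\log\|\xi\|_\sigma,
\]
and we must prove that $b\leq\kappa D$. We may assume $b>0$. Let $\bar{\cL}=\bar{\cM}\otimes\bar{\mathfrak{d}}$, so that $\bar{\cL}^2\geq 2mb$. The class $\xi$ comes from $H^1(\cY,\cL^{-1})$, so it defines an extension
\[
0\to\cO_{\cY}\to\cE\to\cL\to 0
\]
which does not split on $Y$. At each $\sigma$ we give $\cE$ the orthogonal sum metric for the $C^\infty$ splitting determined by the harmonic representative of $\xi$. Then $\hat{c}_1(\bar{\cE})=\hat{c}_1(\bar{\cL})$. The metric on $\mathfrak{d}$ was chosen so that $\xi$ has norm one with respect to $\bar{\cL}$ at every $\sigma$. Hence (0.3)(c) gives $\hat{c}_2(\bar{\cE})=\kappa D$, with $\kappa>0$ absolute.

If $\cE$ is semistable on the geometric generic fiber, then $2mb\leq 4\kappa D$ by (0.3)(b), and we are done since $m\geq 2$. Otherwise the destabilizing line subbundle is unique, hence defined over $K$. Saturating it on $\cY$ we obtain
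\[
0\to\cN\to\cE\to\cN'\otimes\cI_Z\to 0,\qquad m':=\deg\cN'<m/2,
\]
as in (0.3)(c), with $\bar{\cN}\otimes\bar{\cN}'\simeq\bar{\cL}$. The composition $\cO_{\cY}\to\cE\to\cN'$ is a section of norm at most one. It is nonzero, because otherwise $\cN|_Y=\cO_Y$ would have degree zero. It vanishes somewhere on $Y$, because the extension does not split. Thus $m'\geq 1$ and $\bar{\cM}\cdot\bar{\cN}'\geq 0$, that is, $\bar{\cL}\cdot\bar{\cN}'\geq m'b$.

By (0.3)(a), in additive notation, $(m\bar{\cN}'-m'\bar{\cL})^2\leq 0$. Together with (0.3)(c) this gives
\begin{align*}
\kappa D\ \geq\ \bar{\cL}\cdot\bar{\cN}'-(\bar{\cN}')^2&\ \geq\ \Big(1-\frac{2m'}{m}\Big)\bar{\cL}\cdot\bar{\cN}'+\frac{m'^2}{m^2}\bar{\cL}^2\\
&\ \geq\ \Big(1-\frac{2m'}{m}\Big)m'b+\frac{2m'^2b}{m}\ =\ m'b\ \geq\ b.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
View $\Lambda$ as a Euclidean $\mathbb{Z}$-lattice of rank $nD$, with norm $(\sum_\sigma\|\varphi\|_\sigma^2)^{1/2}$. Its dual for the trace pairing is $\mathfrak{d}^{-1}\Lambda^\vee$, with norm $(\sum_\sigma\|\xi\|_\sigma^2)^{1/2}$. By Proposition \ref{vanishing} and the inequality of arithmetic and geometric means, every nonzero vector of the dual lattice has norm at least $\sqrt{D}\,e^{-\kappa}|\Delta_K|^{-1/D}$.

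Banaszczyk's transference theorem \cite{Ba} says that the last successive minimum of a lattice, multiplied by the first minimum of its dual, is at most the rank. So $H^0(Y,N)$ is spanned by elements of $\Lambda$ of norm at most $n\sqrt{D}\,e^{\kappa}|\Delta_K|^{1/D}$. For such an element, the geometric mean of the numbers $\|\varphi\|_\sigma$ is at most $n\,e^\kappa|\Delta_K|^{1/D}$.
\end{proof}

\section{Height bounds}
It remains to estimate the coefficients of the forms \eqref{trace}. This is the only place where the height of $X$ enters.
\begin{proposition}\label{height}
If $\varphi\in\Lambda$ and $F=F_{\varphi,\mathbf{j}}$ is nonzero, then as a form in $T_0,\dots,T_r$ it satisfies
\[
h(F)\leq h(X)+\frac1D\sum_\sigma\log\|\varphi\|_\sigma+O(d\log d).
\]
\end{proposition}
\begin{proof}
The $x_j$ are linear forms in the $T_l$ with integer coefficients of size at most $d^4$, and $r\leq d$. Substituting them in a form of degree $d-1$ raises the height by $O(d\log d)$ at most. So we may regard $F$ as a polynomial in $z,x_2,\dots,x_r$.

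Put $\gamma=\Ch(x_1,x_0)\in K^*$ and $G=\prod_i(x_{j_i}-\alpha_{ij_i})$. Let $\mathbf{p}_i\in K(Y)^{r+1}$ be the vector with entries $p_i^*(T_l/x_0)$. Then $x_0(\mathbf{p}_i)=1$, and the $\alpha_{ij}$ are among the entries of $\mathbf{p}_i$. By (0.2), for an indeterminate linear form $w$,
\begin{equation}\label{poisson}
\Ch(x_1-zx_0,w)=\gamma\prod_{i=1}^dw(\mathbf{p}_i).
\end{equation}
Here the factor $\gamma$ is found by setting $w=x_0$.

Let $v$ be a finite place. Give $K(z)$ the Gauss absolute value, and let $|\cdot|$ be any extension of it to $K(Y)$. Write $|\mathbf{p}_i|$ for the largest absolute value of an entry. Since $x_0$ has integer coefficients, $|\mathbf{p}_i|\geq 1$. Thus every coefficient of $G$ has absolute value at most $\prod_i|\mathbf{p}_i|$. By Gauss's lemma and \eqref{poisson}, this is at most $|\Ch|_v/|\gamma|_v$, a number of the form $|\lambda|_v$ with $\lambda\in K^*$. As the extension was arbitrary, the coefficients of $G/\lambda$ lie in the stalk of $\mathcal{A}$ at the generic point of the fiber of $\P^1_{\cO_K}$ over $v$. Because $\varphi\in\Lambda$, the map $a\mapsto\Tr(\psi a)$ sends this stalk into the valuation ring of the Gauss absolute value. Therefore
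\begin{equation}\label{finite}
|F|_v\leq|\Ch|_v/|\gamma|_v.
\end{equation}

Now fix an embedding $\sigma$. Let $A$ be the annulus $1\leq|z|\leq 2$, and take $y\in\varpi^{-1}(A)$. The Mahler measure is multiplicative and is bounded by the supremum on the unit torus. For a linear form it is at least the absolute value of each coefficient. Applied to \eqref{poisson} as a polynomial in $w$, these facts give
\[
\prod_i|\mathbf{p}_i(y)|\leq(r+1)^{2d}(3d^4)^d\,|\Ch|_\sigma/|\sigma(\gamma)|.
\]
Moreover $1\leq(r+1)d^4|\mathbf{p}_i(y)|$. So on $\varpi^{-1}(A)$ all coefficients of $G$ are bounded by $d^{O(d)}|\Ch|_\sigma/|\sigma(\gamma)|$.

By Cauchy's formula, each coefficient of a polynomial in $z$ is bounded by the mean of the absolute value of that polynomial over $A$. By the Cauchy--Schwarz inequality, the mean over $A$ of $\sum_{y\in\varpi^{-1}(z)}|\psi(y)|$ is at most an absolute constant times $\sqrt{d!}\,\|\varphi\|_\sigma$. Hence
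\begin{equation}\label{infinite}
|F|_\sigma\leq d^{O(d)}\,\|\varphi\|_\sigma\,|\Ch|_\sigma/|\sigma(\gamma)|.
\end{equation}
Add the logarithms of \eqref{finite} and \eqref{infinite} over all $v$ and $\sigma$. The terms in $\gamma$ cancel by the product formula, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem A]
The form $F_{\varphi,\mathbf{j}}$ is linear in $\varphi$. By Theorem \ref{span}, the space $I_{d-1}$ is therefore spanned by those $F_{\varphi,\mathbf{j}}$ with $\varphi$ as in Theorem \ref{small}, and we choose a basis among them. By \eqref{rank} we have $\log n=O(d\log d)$, so Proposition \ref{height} gives the required bound.
\end{proof}

\section{Examples}
We close with curves over $\mathbb{Q}$ which show that Theorem A is sharp. They pass through a fixed point, and their tangent direction there has nearly the same height as the curve itself. The linear terms of the equations at this point have to determine the direction.
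\begin{example}
Fix $d\geq r\geq 3$. For an integer $b\geq 2$, let $X_b\subseteq\P^r$ be the image of $\P^1$ under
\[
T_i=(s-bt)s^it^{d-1-i}\quad(0\leq i\leq r-2),\qquad T_{r-1}=(s-bt)s^{d-1},\qquad T_r=s^d.
\]
Where $s\neq 0$ the function $T_{r-1}/T_r$ is an affine coordinate. The only point with $T_r=0$ is $s=0$, and there $T_1/T_0=s/t$ is a local parameter. So $X_b$ is a smooth nondegenerate curve of degree $d$.

Its Chow form is the resultant of two binary forms
\[
f=(s-bt)A+\alpha s^d\quad\text{and}\quad g=(s-bt)B+\beta s^d,
\]
where $A,B,\alpha,\beta$ do not depend on $b$. Since $\beta f-\alpha g=(s-bt)(\beta A-\alpha B)$, we have
\[
\beta^d\,\mathrm{Res}(f,g)=\pm\beta b^d\,\mathrm{Res}(\beta A-\alpha B,\,g).
\]
The last resultant has degree $d-1$ in the coefficients of $g$, hence degree at most $d-1$ in $b$. So $h(X_b)\leq(d-1)\log b+C$, where $C$ depends only on $d$.

The curve passes through $q=(0:\dots:0:1)$ with tangent direction $(1,b,\dots,b^{r-2},b^{d-1})$. Take any set of forms which cuts out $X_b$ as a scheme near $q$, for instance a basis of $I_k$ with $k\geq d-1$, and scale them to have coprime integer coefficients. Their linear terms at $q$ span the annihilator of the tangent direction. So one of the forms, say $F$, has linear term $\sum_{i<r}c_iT_i$ with $c_{r-1}\neq 0$ and
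\[
c_0+c_1b+\dots+c_{r-2}b^{r-2}=-c_{r-1}b^{d-1}.
\]
The $c_i$ are coefficients of $F$, so $h(F)\geq(d-r+1)\log b-\log(r-1)$.

Letting $b\to\infty$, we see that the coefficient of $h(X)$ in Theorem A cannot be smaller than $(d-r+1)/(d-1)$, whatever degree is allowed for the equations. For fixed $r$ this ratio tends to $1$ as $d\to\infty$. Finally, when $r=3$ the line $T_0=T_1=0$ meets $X_b$ in a scheme of length $d-1$, so $X_b$ is not cut out by forms of degree less than $d-1$.
\end{example}

\end{document}
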